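\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\KK{\mathbb{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\TT{\mathcal{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\HH{\mathcal{H}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\QQ{\mathcal{Q}}
\newcommand\UU{\mathcal{U}}
\newcommand\NN{\mathcal{N}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\hV{\widehat V}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
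\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal torsors and Kac--Moody flag varieties]
{Universal torsors, curves of genus one\\and Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The blow-up $X$ of $(\PP^{c-1})^{a-1}$ in $b+c$ points has a root
  system of type $T_{a,b,c}$, in general infinite. For all $a,b,c$, we
  embed the universal torsor of $X$ into the cone over the corresponding
  Kac--Moody flag variety, provided that the points lie on a curve of
  genus one on which no root is trivial. We obtain the same embedding
  for any number of very general points of $\PP^3$. For nine points of
  $\PP^2$ without effective real roots, we show that it exists if and
  only if $X$ is not a Halphen surface.
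\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We work over an uncountable algebraically closed field $\KK$ of
characteristic~$0$. Batyrev conjectured that the universal torsor of a
Del Pezzo surface embeds into the cone over a flag variety $G/P$, where
$G$ has the same root system as the surface. This was proved by
Salberger and Skorobogatov \cite{Sk} in degree 5, by Popov \cite{Po} in
degree 4, and by Derenthal \cite{De} in degrees 3 and 2. Serganova and
Skorobogatov found a uniform proof \cite{SS1}, described the image
\cite{SS2}, and settled degree 1 \cite{SS3}; see also \cite{Zh, LZ}.
Sturmfels and Velasco \cite{SV} treated the blow-up of $\PP^n$ in $n+3$
points, and they asked about the other blow-ups of products of projective
spaces considered in \cite{CT}. In all these works the root system is
finite. Here we allow it to be infinite, and the dimension to be
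arbitrary.

\medskip

Fix integers $a,b,c\ge2$ with $(a,c)\ne(2,2)$, and let $X$ be the
blow-up of $(\PP^{c-1})^{a-1}$ in $r=b+c$ points. The hyperplane classes
$H_1,\dots,H_{a-1}$ and the exceptional classes $E_1,\dots,E_r$ are a
basis of $\Pic(X)$. Following Mukai \cite{Mu}, put
\[H_i\cdot H_{i'}=c-1-\delta_{ii'},\qquad H_i\cdot E_m=0,\qquad
E_m\cdot E_{m'}=-\delta_{mm'}.\]
The classes $E_m-E_{m+1}$, $H_1-E_1-\dots-E_c$ and $H_{i+1}-H_i$ are
the simple roots of a root system. Its diagram $T_{a,b,c}$ has three legs
with $a$, $b$ and $c$ nodes, each including the central node
$E_c-E_{c+1}$; see Table~\ref{tab:types}. Let $Q$ be the root lattice and
$W$ the Weyl group. We call the classes in $W\cdot E_r$ \emph{extremal}.
For very general points they are the classes of the $(-1)$-divisors.

\begin{table}[ht]
  \centering
  \[\begin{array}{|c||c|c|c|c|c|c|}
    \hline
    & \PP^2 & \PP^2 & \PP^3 & \PP^2\times\PP^2 & \PP^5 & \PP^3\\
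    \hline\hline
    r & 6,7,8 & 9 & 8 & 6 & 9 & \ge 9\\
    \hline
    \text{type} & \mathbf E_r & \mathbf E_8^{(1)} & \mathbf E_7^{(1)} &
    \mathbf E_6^{(1)} & \mathbf E_8^{(1)} & \text{indefinite}\\
    \hline
  \end{array}\]
  \caption{Some blow-ups and their root systems.}\label{tab:types}
\end{table}

Let $\fg$ be the Kac--Moody algebra of type $T_{a,b,c}$. We grade it by
$Q$ in such a way that the spaces $\fg_\gamma$ with $\gamma>0$ consist
of \emph{lowering} operators. Let $V$ be the fundamental representation
for the node $E_{r-1}-E_r$, with highest weight vector $v$. Giving $v$ the
degree $E_r$, we obtain a grading $V=\bigoplus V_D$ by $\Pic(X)$. Put
$\hV=\prod V_D$, and let $\HH\subset\hV$ be the Zariski closure of
\[\KK\cdot\exp\Bigl(\prod_{\gamma>0}\fg_\gamma\Bigr)v.\]
This is the affine cone over $G/P$, where in the infinite case $G/P$ is
the thick flag variety of Kashiwara \cite{Ks}.

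The torus $T=\Hom(\Pic(X),\Gm)$ acts on $\HH$ and on the universal
torsor $\TT$ over $X$. An equivariant morphism $\sigma:\TT\to\hV$ is a
family of sections $\sigma_D\in V_D\otimes H^0(X,D)$. We call $\sigma$ a
\emph{good embedding} if it maps into $\HH$ and $\sigma_E\ne0$ for every
extremal class $E$. Such a map is an immersion
(Lemma~\ref{lem:immersion}). Its extremal coordinates cut out the
$(-1)$-divisors, as Batyrev's conjecture requires.

\begin{theorem}\label{thm:main}
  Let $C$ be an integral projective curve of arithmetic genus one, with
  line bundles $L_1,\dots,L_{a-1}$ of degree $c$ and smooth points
  $p_1,\dots,p_r$. Define a homomorphism $\rho$ to $\Pic(C)$ by
  $\rho(H_i)=L_i$ and $\rho(E_m)=\OO_C(p_m)$. Assume that $\rho(\gamma)$
  is non-trivial for every root $\gamma$, real or imaginary.

  Let $X$ be the blow-up of $(\PP^{c-1})^{a-1}$ in the images of
  $p_1,\dots,p_r$ under $|L_1|,\dots,|L_{a-1}|$. Then there is a
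  $b$-dimensional vector space of equivariant morphisms $\TT\to\HH$ whose
  very general element is a good embedding.
\end{theorem}

The condition on imaginary roots has no counterpart for Del Pezzo
surfaces. It cannot be omitted:

\begin{theorem}\label{thm:nine}
  Let $X$ be a blow-up of $\PP^2$ in nine points on which no real root is
  effective. Then a good embedding exists if and only if
  $h^0(X,-mK_X)=1$ for all $m\ge1$, that is, if and only if $X$ is not a
  Halphen surface.
\end{theorem}

Nine or more general points of $\PP^3$ lie on no quartic curve of genus
one. A second construction covers them.

\begin{theorem}\label{thm:space}
  For every $r\ge6$, the universal torsor over the blow-up of $\PP^3$ in
  $r$ very general points has a good embedding into the cone $\HH$ of
  type $T_{2,r-4,4}$.
\end{theorem}

\begin{remark}\label{rem:scope}
  For all $a,b,c$, the hypothesis of Theorem~\ref{thm:main} holds if the
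  $L_i$ and $p_m$ are very general. It also holds for every Del Pezzo
  surface of degree at most 4, with $C$ a smooth anticanonical curve
  (Lemma~\ref{lem:roots}). In degrees 4, 3 and 2 the sections $\sigma_E$
  generate the Cox ring \cite{BP}, so we recover the closed embeddings
  $\Spec\Cox(X)\subset\HH$ of \cite{Po, De}.

  General sets of eight points of $\PP^3$ and of six points of
  $\PP^2\times\PP^2$ lie on complete intersection curves of the required
  kind. By Gale duality \cite{EP}, such a curve also passes through $n+3$
  general points of $\PP^n$, eight of $\PP^4$ and nine of $\PP^5$. In
  these cases Theorem~\ref{thm:main} applies to very general points.

  We expect good embeddings to exist for very general points and all
  $a,b,c$, but we do not prove this. Proposition~\ref{prop:criterion}
  reduces it to a vanishing statement for imaginary roots.
\end{remark}

For Theorem~\ref{thm:main}, we regard the Cox coordinates of a point of
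$X$ as principal parts in a Mittag-Leffler problem on $C$ with values in
a unipotent group. The solution, evaluated at a further point of $C$,
gives the embedding. Such problems are familiar from elliptic Lax
matrices \cite{Kr}, and the bundle on $C$ defined by $\rho$ appears for
Del Pezzo surfaces in \cite{FM}. For Theorem~\ref{thm:space} we replace
$C$ by a second blow-up. This was suggested by the products of points of
the torsor in \cite{SS2, SV}.

Sections~\ref{sec:cox} and~\ref{sec:hom} contain what we need about
$\Cox(X)$ and $\HH$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:curve} and Theorem~\ref{thm:nine} in
Section~\ref{sec:nine}. Section~\ref{sec:general} gives the criterion for
very general points, which we verify for $\PP^3$ in
Section~\ref{sec:space}.

\section{Cox rings of blow-ups}\label{sec:cox}

Throughout, any $c$ of the points span each factor $\PP^{c-1}$. This
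holds in our three theorems, because the classes
$H_i-E_{m_1}-\dots-E_{m_c}$ are roots. The letters $i,j,k$ run through
\[I=\{0,\dots,a-1\},\qquad J=\{1,\dots,b\},\qquad K=\{1,\dots,c\}.\]
Put $B_j=E_{c+j}$, $F_{0k}=E_k$, and $F_{ik}=H_i-(E_1+\dots+E_c)+E_k$ for
$i\ge1$. The classes
\[\alpha_{ijk}=F_{ik}-B_j\]
are roots, and $\alpha_{01c}$ is the central simple root. Sending
$\alpha_{ijk}$ to a triple of unit vectors identifies $Q$ with the lattice
of triples in $\ZZ^I\oplus\ZZ^J\oplus\ZZ^K$ with equal coordinate sums,
and
\begin{equation}\label{eq:form}
  \alpha_{ijk}\cdot\alpha_{i'j'k'}=1-\delta_{ii'}-\delta_{jj'}-\delta_{kk'}.
\end{equation}

Take the first $c$ points as coordinate points in every factor. Their
blow-up $X_0$ is toric, with Cox ring $\KK[x_{ik}]$ and
$\deg x_{ik}=F_{ik}$. Its universal torsor $\TT_0$ is an open set of
$a\times c$ matrices, none of which has a zero row or column. The $i$-th
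factor $\PP^{c-1}$ has coordinates $(x_{ik}/x_{0k})_k$. Represent the
point with exceptional divisor $B_j$ by a matrix $(\xi_{ijk})_{i,k}$; its
entries are non-zero. The fibre $O_j\subset\TT_0$ over this point is the
locus where the matrix
\[M_j=(x_{ik}/\xi_{ijk})_{i,k}\]
has rank one, and its ideal $\mathcal I_j$ is generated by the
$2\times2$ minors of $M_j$.

Let $\eta_j$ be the section defining $B_j$, and let
$R_0=\KK[x_{ik},\eta_j^{\pm1}]$. Let $R_j\subset R_0$ be the subring of
elements without a pole along $B_j$. Thus a homogeneous element
$\varphi(x)\prod_l\eta_l^{-m_l}$ lies in $R_j$ if and only if $\varphi$
vanishes to order at least $m_j$ along $O_j$. We have
\[\Cox(X)=R_1\cap\dots\cap R_b.\]
Since $M_j$ has rank one along $O_j$,
\begin{equation}\label{eq:minors}
  \eta_j^{1-n}\Delta\in R_j\qquad
  \text{for every $n\times n$ minor $\Delta$ of $M_j$, $n\ge0$}.
\end{equation}
An analogous observation on Pfaffians is used in \cite{SV}.

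\begin{lemma}\label{lem:immersion}
  An equivariant morphism $\sigma:\TT\to\hV$ with $\sigma_E\ne0$ for all
  extremal $E$ is an immersion.
\end{lemma}

\begin{proof}
  The classes $B_j$, $F_{ik}$ and $F_{ik}+F_{i'k'}-B_j$ (with $i\ne i'$,
  $k\ne k'$) are extremal. Their spaces of sections are spanned by
  $\eta_j$, by $x_{ik}$, and by $\eta_j^{-1}$ times a $2\times2$ minor of
  $M_j$. These functions already define an immersion, since $\TT$ is open
  in the relative spectrum over $\TT_0$ of the extended Rees algebra
  $\OO[\eta_j,\mathcal I_j\eta_j^{-1}:j\in J]$.
\end{proof}

\section{Homogeneous spaces}\label{sec:hom}

We refer to \cite{Ka} for Kac--Moody algebras. Let $\Psi$ be a set of
roots which is closed under addition and lies in a $W$-translate of the
set of positive roots. The Campbell--Hausdorff formula defines a
pro-unipotent group $\exp(\prod_{\gamma\in\Psi}\fg_\gamma)$, which acts on
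$\hV$. The \emph{components} of an element are those of its logarithm. For
$w\in W$, let $\dot w$ be a lift which is a product of elements of the
groups $\SL_2$ of the simple roots.

The \emph{level} of $\gamma\in Q$ is its coefficient
$\gamma\cdot(B_1+\dots+B_b)$ at the central node. It defines gradings
$\fg=\bigoplus\fg[d]$ and $V=\bigoplus_{d\ge0}V[d]$. Let
\[U=\exp\Bigl(\prod_{d\ge1}\fg[d]\Bigr).\]
The semisimple part of $\fg[0]$ is $\fsl_a\oplus\fsl_b\oplus\fsl_c$, and
$\fg[1]=\KK^a\otimes\KK^b\otimes\KK^c$ has a standard basis $e_{ijk}$ with
$\deg e_{ijk}=\alpha_{ijk}$. The space $V[0]$ has a basis $v_j$ with
$\deg v_j=B_j$. For $j'\ne j$, let $f_{jj'}\in\fsl_b$ be the root vector
of degree $B_j-B_{j'}$ with $[f_{jj'},e_{ijk}]=e_{ij'k}$. For fixed $j$
these vectors span an abelian subalgebra $\ff_j$.

Fix $j$. The $e_{ijk}$ commute, and they are the matrix units of an
off-diagonal block in the Lie algebra of a group $G_j\cong\SL_{a+c}$. For
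$j=1$ this group belongs to the chain formed by the legs of lengths $a$
and $c$; the other cases follow by permuting the $B_j$. (In the same way,
the $e_{ijk}$ with fixed $k$ commute.) The vectors $v_j$, $v_{j'}$ and
$f_{jj'}$ are killed by $\fsl_a\oplus\fsl_c$ and by the opposite block.
Their degrees have products $1$, $0$ and $1$ with $\alpha_{ijk}$. This
shows:

\begin{lemma}\label{lem:minors}
  The group $G_j$ fixes $v_{j'}$ for $j'\ne j$. Each of $v_j$ and
  $f_{jj'}$ generates a copy of $\bigwedge^c\KK^{a+c}$. For
  $m=\exp(\sum_{i,k}\mu_{ik}e_{ijk})$, the coordinates of $mv_j$ and of
  $\Ad(m)f_{jj'}$ are, up to sign, the minors of all sizes of
  $(\mu_{ik})$.
\end{lemma}

Let $U_j$ be the group defined by the roots $\gamma$ with
$\gamma\cdot\sum_{j'\ne j}B_{j'}>0$. It is normalized by $G_j$, contains
$\exp(\ff_j)$, and is contained in $\exp(\ff_j)\ltimes U$.

The cone $\HH$ is the closure of $U\cdot V[0]$. We shall also use the
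space of \emph{frames} $\FF\subset\hV^b$, defined as the closure of
$U\cdot V[0]^b$. Every linear combination of the $b$ vectors of a frame
lies in $\HH$. Let $\FF_0\subset\FF$ be the open set where the projections
of these vectors to $V[0]$ form a basis. For extremal $E$, let $v_E$ span
$V_E$, and put $\fn_E=\prod_{\gamma\cdot E>0}\fg_\gamma$.

\begin{lemma}\label{lem:cells}
  \begin{enumerate}
  \item $\HH$ and $\FF$ are stable under $T$, $U$ and all $\dot w$.
  \item The map $(t,u)\mapsto tuv_E$ is an isomorphism from
    $\Gm\times\exp(\fn_E)$ onto the open subset of $\HH$ where the
    $E$-coordinate is non-zero.
  \item The action gives an isomorphism
    $U\times\{\text{bases of }V[0]\}\to\FF_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) It suffices to consider the group $\SL_2$ of the central root
  $\alpha$, since the others normalize $U$ and preserve $V[0]$. Write
  $U=U^\alpha\exp(\fg_\alpha)$, with $U^\alpha$ normalized by $\SL_2$.
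  For general $g\in\SL_2$ we have $gV[0]=uV[0]$ for some
  $u\in\exp(\fg_\alpha)$. Hence $\HH$ and $\FF$ are the closures of the
  $\SL_2$-stable sets $U^\alpha\SL_2V[0]$ and $U^\alpha\SL_2V[0]^b$.

  (3) Let $\gamma$ have level $d>0$. For $e\in\fg_\gamma$ and
  $e'\in\fg_{-\gamma}$ we have $e'ev_j=\pm(e'|e)(\gamma\cdot B_j)v_j$,
  where $(\ |\ )$ is the invariant form. As $\sum_j\gamma\cdot B_j=d$,
  the map $\fg[d]\to\Hom(V[0],V[d])$ is injective. By induction on $d$,
  the components of $u$ are polynomials in the coordinates of the vectors
  $uv_j$. So the map in (3) is a closed immersion, and its image is dense.

  (2) By (1) we may assume $E=E_r$. The root spaces with
  $\gamma\cdot E_r\le0$ kill $v$, and the argument for (3) applies to the
  others.
\end{proof}

\section{Curves of genus one}\label{sec:curve}

Let $C$ be an integral projective curve of arithmetic genus one. All
divisors on $C$ will be supported on smooth points.

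\begin{definition}
  A \emph{datum} consists of a homomorphism $\chi$ from $Q$ to the group
  of divisors of degree $0$ on $C$, and of smooth points $o_k$ for
  $k\in K$, such that $\chi(E_k-E_l)\sim o_l-o_k$ for $k,l\in K$, and
  $\chi(\gamma)\not\sim0$ for every root $\gamma$.
\end{definition}

In particular the $o_k$ are distinct. Let $R$ be a $\KK$-algebra, and let
$U'$ be one of the groups $U$, $U_j$, $\exp(\ff_j)\ltimes U$. An element
of $U'(R\otimes\KK(C))$, or of its Lie algebra, is \emph{regular} at
$P\in C$ if for all $\gamma$ its $\gamma$-component lies in
$\fg_\gamma\otimes R\otimes\OO(\chi(\gamma))_P$. The regular elements form
a subgroup.

\begin{lemma}\label{lem:ML}
  Given $g_k\in U'(R\otimes\KK(C))$ for $k\in K$, there is a unique
  $u\in U'(R\otimes\KK(C))$ which is regular outside the points $o_k$ and
  such that $ug_k^{-1}$ is regular at $o_k$ for each $k$.
\end{lemma}

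\begin{proof}
  For a root $\gamma$, the bundle $\OO(\chi(\gamma))$ has no cohomology.
  So any principal parts at the $o_k$ are those of a section which is
  regular elsewhere. Suppose that $u$ satisfies the conditions in all
  heights below $h$, for a positive system containing the roots of $U'$.
  Multiplication by $\exp(e)$, with $e$ of height $h$, adds $e$ to the
  components of height $h$ and leaves the lower ones unchanged. We choose
  $e$ to cancel the principal parts, and pass to the limit. The quotient
  $u_1u_2^{-1}$ of two solutions is regular everywhere, hence trivial.
\end{proof}

At each $o_k$, choose a local parameter $\zeta_k$ and generators of the
sheaves $\OO(\chi(\gamma))$ which depend multiplicatively on $\gamma$. In
formulas at $o_k$, we use these generators to view elements of
$\fg\otimes R$ as regular sections. For $x_{ik},z_{jk}\in R$, put
\[r_k=\zeta_k^{-1}\sum_{i,j}x_{ik}z_{jk}\,e_{ijk}.\]
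Let $u(x,z)\in U(R\otimes\KK(C))$ be the element given by
Lemma~\ref{lem:ML} for $g_k=\exp(r_k)$. By uniqueness it is compatible
with change of $R$, so it depends polynomially on $x$ and $z$.

Let $\theta_{ijk}\in H^0(C,\chi(\alpha_{ijk})+o_k)$ be the section with
principal part $\zeta_k^{-1}$ at $o_k$, and put
\[\mu_j=\sum_{i,k}x_{ik}z_{jk}\theta_{ijk}\,e_{ijk},\qquad
m_j=\exp(\mu_j).\]

\begin{lemma}\label{lem:factor}
  Fix $j$, and assume that all $z_{jk}$ are units of $R$. At $o_k$, put
  $f_k=-\sum_{j'\ne j}(z_{j'k}/z_{jk})f_{jj'}$. Let
  $u_j\in U_j(R\otimes\KK(C))$ be given by Lemma~\ref{lem:ML} for
  $g_k=\exp(\Ad(m_j)f_k)$. Then $u(x,z)=u_jm_j$.
\end{lemma}

\begin{proof}
  Let $r_{jk}$ be the part of $r_k$ with middle index $j$. Then
  $\mu_j-r_{jk}$ is regular at $o_k$, and
  $\Ad(\exp(-f_k))r_{jk}=r_k$. Hence, for some $h$ regular at $o_k$,
  \[u_jm_j=h\,m_j\exp(f_k)=h\exp(\mu_j-r_{jk})\exp(f_k)\cdot\exp(r_k).\]
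  So $u_jm_j$ and $u(x,z)$ solve the same problem in
  $\exp(\ff_j)\ltimes U$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
  For every datum and every extremal class $E$, there are
  $x_{ik},z_{jk}\in\KK$ such that the $E$-coordinate is not identically
  zero on $u(x,z)V[0]$.
\end{proposition}

\begin{proof}
  We take spans over $\KK(C)$. Let $S$ be the set of extremal classes for
  which the assertion holds. Changing $\chi$ by principal divisors amounts
  to conjugation by an element of $\Hom(Q,\KK(C)^*)$ and does not affect
  $S$. We first describe $S$ in a more symmetric way.

  Let $\Lambda$ be the disjoint union of $I$ and $K$. Write the roots of
  $G_1$ as $\epsilon_\nu-\epsilon_{\nu'}$ with $\nu,\nu'\in\Lambda$, so
  that $\alpha_{i1k}=\epsilon_i-\epsilon_k$. Define smooth points $o_i$ by
  $o_i\sim\chi(\alpha_{i1k})+o_k$. The $a+c$ points $o_\nu$ are distinct.
  The root lattice of $G_1$ is a direct summand of $Q$, so we may assume
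  $\chi(\epsilon_\nu-\epsilon_{\nu'})=o_\nu-o_{\nu'}$. Then the
  $\theta_{i1k}$ are constants, and $m_1\in G_1(\KK)$.

  Call $m\in G_1(\KK)$ \emph{general} if all coordinates of $mv_1$ in
  $\bigwedge^c\KK^\Lambda$ are non-zero. For such $m$, let $\QQ$ be the
  sheaf of regular sections in the abelian Lie algebra
  $\Ad(m)\ff_1\otimes\KK(C)$. The vector $\Ad(m)f_{1j}$ has one non-zero
  coordinate for each $c$-element subset $A\subset\Lambda$. It belongs to
  a root $\beta_{j,A}$ with
  \[\chi(\beta_{j,A})=D_j+\sum_{\nu\in A}o_\nu,\qquad\text{where }
  D_j=\chi(B_1-B_j)-\sum_{k\in K}o_k.\]
  Therefore
  \begin{equation}\label{eq:Q}
    \QQ\Bigl(\sum_{k\in K}o_k\Bigr)=
    \bigoplus_{j\ne1}\OO(\chi(B_1-B_j))\cdot\Ad(m)f_{1j},
  \end{equation}
  and this sheaf has no cohomology. Put
  $\QQ'=\QQ(\sum_{\nu\in\Lambda}o_\nu)$. Call $u'\in U_1(\KK(C))$
  \emph{adapted} to $m$ if at every point of $C$ there is a local section
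  $q$ of $\QQ'$ such that $u'\exp(-q)$ is regular.

  We claim that the spaces $u'mV[0]$, with $m$ general and $u'$ adapted,
  are exactly the spaces $u(x,z)V[0]$ with all $z_{1k}\ne0$ and $m_1$
  general. One inclusion follows from Lemma~\ref{lem:factor} and
  \eqref{eq:Q}. Conversely, let $m$ and $u'$ be given. The stabilizer of
  the line $\KK v_1$ in $G_1$ preserves $V[0]$ and $\ff_1$. So we may
  assume that $m=m_1$ for suitable $x_{ik}$ and $z_{1k}=1$. For
  $q\in H^0(C,\QQ')$, the element $u'\exp(q)$ is again adapted, and it
  gives the same space because $\ff_1$ preserves $V[0]$. Since the sheaf
  \eqref{eq:Q} has no $H^1$, we can use this to make $u'$ regular at $o_i$
  for all $i\in I$. By \eqref{eq:Q}, a local section of $\QQ'$ at $o_k$ is
  congruent modulo $\QQ$ to $\Ad(m)f_k$ for some constant $f_k\in\ff_1$.
  These $f_k$ determine the remaining $z_{jk}$, and
  Lemma~\ref{lem:factor} gives $u'm=u(x,z)$. This proves the claim. The
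  parameters $(x,z)$ in the claim are dense, so $S$ can be computed from
  the spaces $u'mV[0]$. In particular it does not depend on the local
  choices at the $o_k$.

  Now let $s$ be a simple reflection. If $s$ is not central, conjugation
  by $\dot s\in\SL_a\times\SL_b\times\SL_c$ takes the elements $u(x,z)$ to
  those for $\chi\circ s$, with the $o_k$ permuted. If $s$ is central, it
  is a transposition of $\Lambda$, and $\dot s\in G_1$. Then
  $(m,u')\mapsto(\dot sm,\dot su'\dot s^{-1})$ takes the adapted pairs to
  those for $\chi\circ s$ and the points $o_{s\nu}$. In both cases we
  obtain a datum whose set is $sS$. As $E_r\in S$ for every datum,
  induction on the length of $w$ gives $wE_r\in S$ for every datum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $o_k=p_k$, and choose $\chi$ with
  $\OO(\chi(\gamma))\cong\rho(\gamma)^{-1}$ and with support disjoint from
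  $p_1,\dots,p_r$. This is a datum. At $p_k$ we use $1$ as the generator
  of each $\OO(\chi(\gamma))$.

  We first find coordinates for the blown-up points. The class
  $\beta_i=F_{ik}-F_{0k}$ does not depend on $k$. Let $s_{ij}\in\KK(C)$
  span $H^0(C,\chi(\beta_i)+p_{c+j})$, with $s_{0j}=1$. We have
  $\chi(\alpha_{ijk})+p_k\sim\chi(\beta_i)+p_{c+j}$, so the functions
  $\theta_{ijk}/\theta_{0jk}$ and $s_{ij}$ have the same divisor. The
  first takes the value $1$ at $p_k$. Hence
  \begin{equation}\label{eq:theta}
    \theta_{ijk}=s_{ij}\,\theta_{0jk}/\xi_{ijk},\qquad
    \text{where }\xi_{ijk}:=s_{ij}(p_k)\in\KK^*.
  \end{equation}
  Let $i\ge1$, and identify $L_i$ with
  $\OO(p_1+\dots+p_c-\chi(\beta_i))$. Let $\omega$ generate the dualizing
  sheaf of $C$. For $\ell\in H^0(C,L_i)$, the residue theorem gives
  \[\sum_k\xi_{ijk}\Res_{p_k}(\ell\omega)=
  -\Res_{p_{c+j}}(\ell s_{ij}\omega).\]
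  The functionals $\ell\mapsto\Res_{p_k}(\ell\omega)$ form a basis of
  $H^0(C,L_i)^*$ representing the images of $p_1,\dots,p_c$, and the right
  side is a multiple of evaluation at $p_{c+j}$. So the numbers
  $\xi_{ijk}$ in \eqref{eq:theta} can serve as those of
  Section~\ref{sec:cox}.

  Choose $z_{jk}\in\KK^*$, and a smooth point $y\in C$ outside the $p_k$
  and the support of $\chi$. Over $R=R_0$, let
  $u=u(x_{ik},z_{jk}/\eta_j)$, and for $\lambda\in\KK^b$ put
  \[\sigma=u|_y\cdot\sum_j\lambda_j\eta_jv_j .\]
  The coefficient of $e_{ijk}$ in $r_k$ has degree $\alpha_{ijk}$. By
  uniqueness in Lemma~\ref{lem:ML}, applied to the action of $T$, the
  $\gamma$-component of $u$ has degree $\gamma$. So $\sigma_D$ has
  degree~$D$.

  Fix $j$ and write $u=u_jm_j$ as in Lemma~\ref{lem:factor}. By
  \eqref{eq:theta}, the matrix $\mu_j$ is obtained from $\eta_j^{-1}M_j$
  by multiplying its rows and columns by elements of $\KK(C)$. The
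  coefficients of $f_k$ are constant multiples of $\eta_j/\eta_{j'}$. By
  \eqref{eq:minors} and Lemma~\ref{lem:minors}, the vectors
  $\eta_jm_jv_j$ and $\Ad(m_j)f_k$ have coordinates in
  $R_j\otimes\KK(C)$. Lemma~\ref{lem:ML}, applied over $R_j$, shows that
  $u_j$ is defined over $R_j$. Thus
  \[\sigma=u_j|_y\cdot\Bigl(\lambda_j\eta_j\,m_j|_y\,v_j+
  \sum_{j'\ne j}\lambda_{j'}\eta_{j'}v_{j'}\Bigr)\]
  has coordinates in $R_j$. This holds for all $j$, so $\sigma$ has
  coordinates in $\Cox(X)$.

  The morphism $\sigma:\TT\to\hV$ maps a dense open set into
  $U\cdot V[0]$, so it maps into $\HH$. It depends linearly and
  injectively on $\lambda$. By Proposition~\ref{prop:nonzero}, each of the
  countably many conditions $\sigma_E\ne0$ holds on a dense open set of
  triples $(y,z,\lambda)$.
\end{proof}

\section{Nine points in the plane}\label{sec:nine}

The following fact is well known.

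\begin{lemma}\label{lem:roots}
  Let $X$ be a blow-up of $\PP^2$ with an integral anticanonical curve
  $C$. If a real root $\gamma$ is trivial on $C$, then $\gamma$ or
  $-\gamma$ is effective.
\end{lemma}

\begin{proof}
  Otherwise $H^0(\gamma)$, $H^2(\gamma)$ and $H^2(\gamma-C)$ vanish, and
  so does $H^1(\gamma)$ by Riemann--Roch. Then $H^1(C,\gamma)=0$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
  The imaginary roots are the non-zero multiples of $\delta=-K_X$. Since
  no real root is effective, a cubic through the nine points is integral
  and smooth at these points. Let $C$ be its strict transform. If
  $\delta|_C$ has infinite order, then $h^0(m\delta)=1$ for all $m\ge1$,
  and a good embedding exists by Lemma~\ref{lem:roots} and
  Theorem~\ref{thm:main}.

  Suppose that $\delta|_C$ has finite order $m$. Then $|m\delta|$ is a
  pencil without base points of curves of genus one (see \cite{CD}).
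  Assume that $\sigma$ is a good embedding. There are no $(-2)$-curves,
  so all vertical divisors have classes proportional to $\delta$. Hence
  a fixed real root $\beta$ has infinite order on the generic fibre, and
  therefore on a very general fibre $F$. We may assume that $F$ is smooth
  and disjoint from $C$, and that no $\sigma_E$ with $E$ extremal vanishes
  on $F$. The bundles $L(\gamma)=\OO_X(\gamma)|_F$, for $\gamma\in Q$,
  have degree $0$, and $L(\delta)$ is trivial.

  Let $\GG\subset\prod_{\gamma\in Q}\fg_\gamma\otimes L(\gamma)$ be the
  sheaf of series whose support has height bounded below. Let $\GG_n$ be
  its part in heights $\ge n$. The curve $F$ is covered by the two open
  sets $\sigma_E\ne0$, for $E=E_8$ and $E=E_9$. On such a set,
  Lemma~\ref{lem:cells}(2) shows that $\GG\sigma$ is the direct sum of
  $\OO_F\sigma$ and of an isomorphic image of
  $\prod_{\gamma\cdot E>0}\fg_\gamma\otimes L(\gamma)$. Since
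  $\delta\cdot E=1$ and there are finitely many roots modulo $\ZZ\delta$,
  this product contains $\GG_n$ with finite corank if $n$ is large. So
  $\GG_n$ embeds into $\GG\sigma$ with coherent cokernel.

  Twist these sheaves by $L(\beta)^{-1}$. Then the global sections of
  $\GG_n$ have finite codimension in those of $\GG\sigma$. They have
  infinite codimension in those of $\GG$, because every root
  $\beta+l\delta$ with $l\in\ZZ$ contributes a section. Hence there is a
  section
  \[0\ne e\in H^0(F,\GG\otimes L(\beta)^{-1})\qquad\text{with }e\sigma=0.\]
  Every $\gamma$ in the support of $e$ satisfies
  $L(\gamma)\cong L(\beta)$, and $e$ vanishes nowhere.

  As $L(\beta)$ has infinite order, there is a homomorphism
  $\ell:Q\to\ZZ$ which factors through the image of $Q$ in $\Pic(F)$ and
  has $\ell(\beta)>0$. It is constant on the support of $e$. It also
  vanishes on $\delta$, and $Q/\ZZ\delta$ is unimodular. So $W$ contains
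  the translation $\gamma\mapsto\gamma+\ell(\gamma)\delta$ of $Q$
  \cite[\S6.5]{Ka}. For each integer $N$ we obtain an extremal class $E$
  with
  \[\gamma\cdot E=\gamma\cdot E_9+N\ell(\gamma)\qquad(\gamma\in Q).\]
  For large $N$ this is positive on the support of $e$. Then $e$ takes
  non-zero values in $\fn_E$. By Lemma~\ref{lem:cells}(2), we have
  $e\sigma\ne0$ wherever $\sigma_E\ne0$. This is a contradiction.
\end{proof}

\section{Very general points}\label{sec:general}

In this section, $(a,b)\ne(2,2)$ and the tensor $(\xi_{ijk})$ is very
general. An open set is \emph{big} if its complement has codimension at
least two. For line bundles on a smooth variety, restriction to a big
open set is bijective on $H^0$ and injective on $H^1$.

We use the Cremona action \cite{DO, Mu}: for each $w\in W$ there are a
blow-up $X_w$ in very general points and an isomorphism between big open
subsets of $X$ and $X_w$ which induces $w$ on the Picard groups, in their
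standard bases. So each extremal class contains exactly one effective
divisor, and no real root is effective. Let $X^w\subset X$ be the
complement of the divisors of classes $wB_1,\dots,wB_b$, and put
\[H^1_0(X,D)=\bigcap_{w\in W}\ker\bigl(H^1(X,D)\to H^1(X^w,D)\bigr).\]

\begin{proposition}\label{prop:criterion}
  If $H^1_0(X,\gamma)=0$ for every positive imaginary root $\gamma$, then
  a good embedding exists.
\end{proposition}

The positive imaginary roots are those which stay positive under all of
$W$ \cite[Proposition~5.2]{Ka}. So they define a subgroup $N\subset U$
which is normalized by all $\dot w$ and leaves all extremal coordinates
on $\hV$ unchanged. It has no components of level one. Let
$\NN\subset\UU$ be the sheaves of groups on $X$ obtained from
$N\subset U$ by taking the $\gamma$-component in
$\fg_\gamma\otimes\OO_X(\gamma)$.

\begin{definition}
  A \emph{twisted frame} $\tau$ consists of a finite open cover $(X_l)$ of
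  a big open subset of $X$, equivariant morphisms
  $\tau_l:\TT|_{X_l}\to\FF$, and sections
  $n_{ll'}\in\NN(X_l\cap X_{l'})$ with $\tau_l=n_{ll'}\tau_{l'}$.
\end{definition}

For extremal $E$, the $E$-coordinates of the $\tau_l$ glue to a vector
$c_E\in H^0(X,E)^b\cong\KK^b$. Call $\tau$ \emph{non-degenerate} if
$c_{B_1},\dots,c_{B_b}$ are independent. After a constant change of frame
by $\GL_b$, Lemma~\ref{lem:cells}(3) then gives
\begin{equation}\label{eq:frame}
  \tau_l=u_l\cdot(\eta_1v_1,\dots,\eta_bv_b),\qquad
  n_{ll'}=u_lu_{l'}^{-1},
\end{equation}
with sections $u_l$ of $\UU$ outside the $B_j$. Considering the
$F_{ik}$-coordinates, we see that the part of level one of $u_l$ is
$\sum t_{ijk}x_{ik}\eta_j^{-1}e_{ijk}$ for constants $t_{ijk}$. We call
$t$ the \emph{tensor} of $\tau$. The coordinates of degree
$F_{ik}+F_{i'k'}-B_j$ of the $j$-th vector are $\pm\eta_j^{-1}$ times the
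$2\times2$ minors of $(t_{ijk}x_{ik})_{i,k}$. They are regular along
$B_j$, so $(t_{ijk}\xi_{ijk})_{i,k}$ has rank at most one. Thus, if
$t_{0jc}\ne0$ for all $j$, there are unique $y_{ij},z_{jk}\in\KK$ with
\begin{equation}\label{eq:tensor}
  t_{ijk}=y_{ij}z_{jk}/\xi_{ijk},\qquad z_{jc}=1.
\end{equation}
Let $\Theta$ be the set of those $(y,z)$ with $z_{jc}=1$ for which all
entries are non-zero and no matrix $(y_{ij}/\xi_{ijk})_{i,j}$ has rank
one. It is a dense open subset of an affine space.

\begin{lemma}\label{lem:exist}
  For $\theta=(y,z)\in\Theta$, there is a twisted frame $\tau(\theta)$ on
  all of $X$ of the form \eqref{eq:frame}, with tensor \eqref{eq:tensor}.
  Its vectors $c_E$ are regular functions of $\theta$.
\end{lemma}

\begin{proof}
  Exchange the roles of $J$ and $K$ in Section~\ref{sec:cox}. The same
  tensor $\xi$ defines a blow-up $Y$ of $(\PP^{b-1})^{a-1}$ in very
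  general points, with coordinates $y_{ij}$ and exceptional divisors
  $B'_k=\{\eta'_k=0\}$. By \eqref{eq:form}, its root system is identified
  with that of $X$. Let $Z$ be the product of $X\times Y$ with the torus
  of the $z_{jk}$. Define $\NN\subset\UU$ on $Z$ by the bundles
  $\OO(\gamma)=\OO_X(\gamma)\boxtimes\OO_Y(\gamma)$. A real root $\beta$
  is effective neither on $X$ nor on $Y$. So the K\"unneth formula gives
  \begin{equation}\label{eq:kunneth}
    H^1(Z,\OO(\beta))=0.
  \end{equation}
  Consider the rational section
  \[\nu=\sum\nu_{ijk}e_{ijk},\qquad
  \nu_{ijk}=\frac{x_{ik}\,y_{ij}\,z_{jk}}{\xi_{ijk}\,\eta_j\,\eta'_k}.\]
  Let $\nu_j$, $\nu^k$ and $\nu_j^k$ be its parts with fixed $j$, fixed
  $k$, and both fixed.

  \emph{Local models.} Near each point of $Z$ there is a rational section
  $g$ of $\UU$ with the following properties. It is regular outside the
  $B_j$ and $B'_k$. The element $g\exp(-\nu_j)$ is regular at the generic
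  point of $B_j$, and $g\exp(-\nu^k)$ at that of $B'_k$, whenever these
  divisors meet the neighbourhood. The part of level one of $g$ differs
  from $\nu$ by a regular section.

  Indeed, at a point on at most one of these divisors, take $1$,
  $\exp(\nu_j)$ or $\exp(\nu^k)$. At a point of $B_j\cap B'_k$, where all
  the $x$'s and $y$'s are units, take
  \[g=\exp(-f)\exp(\nu_j)\exp(f),\qquad
  f=-\sum_{j'\ne j}\frac{\nu_{0j'k}}{\nu_{0jk}}\,f_{jj'}.\]
  Here $f$ is regular and divisible by $\eta_j$. By \eqref{eq:minors} and
  Lemma~\ref{lem:minors}, $\Ad(\exp\nu_j)f$ is regular outside $B'_k$.
  This gives the condition along $B_j$. The $2\times2$ minors of
  $(y_{ij}/\xi_{ijk})_{i,j}$ vanish on $B'_k$, so
  $\Ad(\exp(-f))\nu_j^k-\nu^k$ is regular. This gives the condition along
  $B'_k$ and the condition on level one.

  Choose a finite affine cover $(Z_l)$ with local models $g_l$. Each
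  $g_lg_{l'}^{-1}$ is regular in codimension one on $Z_l\cap Z_{l'}$,
  hence regular there.

  \emph{Gluing.} We construct rational sections $u$ of $\UU$ and $n_l$ of
  $\NN$, and sections $h_l\in\UU(Z_l)$, with $u=n_lh_lg_l$ for all $l$.
  Modulo levels $\ge2$, this is possible with $u=\exp(\nu)$ and $n_l=1$.
  Suppose that $u\equiv\exp(e_l)n_lh_lg_l$ modulo levels $>d$, with $e_l$
  of level $d\ge2$. In this quotient $e_l$ is central, and
  \[n_{l'}^{-1}n_l\equiv\exp(e_{l'}-e_l)\,h_{l'}g_{l'}g_l^{-1}h_l^{-1}.\]
  The left side has no components at real roots. So the real components
  of $e_{l'}-e_l$ are regular on $Z_l\cap Z_{l'}$. By \eqref{eq:kunneth},
  the real part of $e_l$ is the sum of a section regular on $Z_l$ and a
  rational section independent of $l$. We absorb the former into $h_l$,
  the latter into $u$, and the imaginary part of $e_l$ into $n_l$. This
  completes the induction.

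  Put $u_l=h_lg_l$. Then $u_lu_{l'}^{-1}$ is a regular section of $\NN$.
  By \eqref{eq:minors} and Lemma~\ref{lem:minors}, the frames
  \eqref{eq:frame} are regular outside the $B'_k$. Now set $\eta'_k=1$ and
  restrict to $X\times\{\theta\}$.
\end{proof}

\begin{lemma}\label{lem:unique}
  Two twisted frames of the form \eqref{eq:frame} with the same tensor
  $t$, where $t_{0jc}\ne0$ for all $j$, have the same vectors $c_E$.
\end{lemma}

\begin{proof}
  Pass to a common cover and put $h_l=u'_lu_l^{-1}$. Then
  $\tau'_l=h_l\tau_l$, and the components of $h_l$ have level $\ge2$. Let
  $s$ be the reflection in $\alpha_{0jc}=E_c-B_j$. Since $t_{0jc}\ne0$,
  both $\dot s\tau_l$ and $\dot s\tau'_l$ map the generic point of $B_j$
  into $\FF_0$. Moreover $s$ takes roots of level $\ge2$ to roots of level
  $\ge1$, because roots of level $0$ have product $0$ or $\pm1$ with
  $\alpha_{0jc}$. So $\dot sh_l\dot s^{-1}$ takes values in $U$, and
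  Lemma~\ref{lem:cells}(3) shows that $h_l$ has no pole along $B_j$. Thus
  $h_l\in\UU(X_l)$.

  Suppose that all $h_l$ are trivial in levels $<d$. Then
  $h_lh_{l'}^{-1}\equiv n'_{ll'}n_{ll'}^{-1}$ modulo levels $>d$. So the
  real components of level $d$ of the $h_l$ glue to global sections, and
  these vanish. We remove the imaginary components of level $d$ by
  multiplying $\tau'_l$ by a section of $\NN$, which does not change the
  $c_E$. In the limit, $\tau'_l=\tau_l$.
\end{proof}

\begin{lemma}\label{lem:generic}
  For very general $\theta\in\Theta$ and all $w\in W$, the vectors
  $c_{wB_1},\dots,c_{wB_b}$ of $\tau(\theta)$ are independent.
\end{lemma}

\begin{proof}
  We show that their determinant is not identically zero on $\Theta$. We
  use induction on the length of $w$, for all Cremona transforms of $X$ at
  once. Let $w=sw'$ with $s$ simple and $w'$ shorter. Then
  $\dot s\tau(\theta)$ is a twisted frame on $X_s$. The set
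  $s\{E_c,B_1,\dots,B_b\}$ has the form $\{F_{ik},B_1,\dots,B_b\}$. Any
  $b$ of the corresponding vectors of $\tau(\theta)$ are independent,
  since all $t_{ijk}\ne0$. So $\dot s\tau(\theta)$ is non-degenerate, and
  its tensor $t'$ has $t'_{0jc}\ne0$ for all $j$.

  By \eqref{eq:tensor} we obtain a morphism $\theta\mapsto\theta'$ from
  $\Theta$ to the affine space containing the parameter set $\Theta'$ of
  $X_s$. By Lemma~\ref{lem:unique}, $\theta'$ determines all $c_E$ up to
  $\GL_b$, hence determines $\theta$. So the morphism is injective, and
  therefore dominant. For general $\theta$ we have $\theta'\in\Theta'$,
  and the assertion for $w'$ holds for $\tau(\theta')$. By
  Lemma~\ref{lem:unique} it also holds for $\dot s\tau(\theta)$. This is
  the assertion for $w$ and $\tau(\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
  Take $\tau=\tau(\theta)$ as in Lemma~\ref{lem:generic}, with an affine
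  cover. We first show that the cocycle $(n_{ll'})$ is trivial on each
  $X^w$. There, $\dot w^{-1}\tau_l$ maps into $\FF_0$. By
  Lemma~\ref{lem:cells}(3), we get
  $\dot w^{-1}n_{ll'}\dot w=\tilde u_l\tilde u_{l'}^{-1}$ with regular
  $U$-valued maps $\tilde u_l$. By induction on the level, there is a
  unique factorization $\tilde u_l=\tilde n_l\exp(e_l)$ with $\tilde n_l$
  in $N$ and $e_l$ supported on real roots. Uniqueness gives
  $e_l=e_{l'}$. So $n_{ll'}=n_ln_{l'}^{-1}$, where
  $n_l=\dot w\tilde n_l\dot w^{-1}\in\NN(X_l\cap X^w)$.

  For a positive imaginary root $\gamma$, let $h(\gamma)$ be the minimal
  height in $W\gamma$. This function is superadditive. So the conditions
  $h(\gamma)\ge h$ define a central filtration $(\NN_h)$ of $\NN$. Suppose
  that the cocycle has values in $\NN_h$. On $X^w$, the trivializing
  sections $n_l$ then have a common image in $\NN/\NN_h$. This image lifts
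  to a section $n$ of $\NN$, by setting the other components equal to
  zero. The sections $n_ln^{-1}$ of $\NN_h$ also trivialize the cocycle.
  Hence its components with $h(\gamma)=h$ define classes in
  $\fg_\gamma\otimes H^1_0(X,\gamma)=0$. After multiplying the $\tau_l$ by
  sections of $\NN_h$, the cocycle has values in $\NN_{h+1}$.

  In the limit, the $\tau_l$ glue to an equivariant morphism $\TT\to\FF$
  with all $c_E\ne0$. A very general linear combination of its $b$ vectors
  is a good embedding.
\end{proof}

\section{Points in three-space}\label{sec:space}

Now let $a=2$ and $c=4$. For a set $A$ of four indices, let $X^A\subset X$
be the complement of the $E_m$ with $m\notin A$. This is one of the sets
$X^w$. It is obtained from the toric blow-up $X_A$ of four points by
removing finitely many points, which does not affect $H^1$.

Let $D=dH-\sum m_lE_l$ with $d,m_l\ge0$. Then $H^1(X,D)$ is the space of
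systems of jets of order $<m_l$ at the points $p_l$, modulo the jets of
forms of degree $d$. So the following two conditions are equivalent, and
we denote them by $(*)$:
\begin{itemize}
\item the map $H^1(X,D)\to\bigoplus_AH^1(X^A,D)$ is injective;
\item whenever any four of the given jets come from a form of degree $d$,
  all of them together come from one such form.
\end{itemize}
In the next proof we restrict to a quadric through an elliptic quartic, as
De Volder and Laface do \cite{DL}. The argument on the quadric is
Harbourne's \cite{Ha}.

\begin{lemma}\label{lem:helly}
  Assume that
  \[d\ge m_1\ge\dots\ge m_r\ge0,\qquad 2d\ge m_1+\dots+m_4,\qquad
  4d\ge m_1+\dots+m_r.\]
  Then $(*)$ holds for general points of $\PP^3$.
\end{lemma}

\begin{proof}
  Condition $(*)$ is the exactness of the complex
  \[H^0(\PP^3,\OO(d))\to\{\text{systems of jets}\}\to
  \bigoplus_AH^1(X_A,dH-\textstyle\sum_{l\in A}m_lE_l).\]
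  Its terms form vector bundles over the space of configurations with no
  four points coplanar. So it suffices to treat one configuration. Embed
  an elliptic curve $C$ into $\PP^1\times\PP^1\subset\PP^3$ by two very
  general line bundles of degree $2$, and take very general points on $C$.
  Let $S\subset X$ be the strict transform of the quadric. Then $C$ is
  anticanonical on $S$, and $\Pic(S)\to\Pic(C)$ is injective.

  We use induction on $d$. Points with $m_l=0$ can be omitted, and $(*)$
  is trivial for at most four points. So let $r\ge5$ and $m_r\ge1$; then
  $d\ge2$.

  \emph{Step 1: $H^1(S,D)=0$.} Projection from $p_1$ presents $S$ as a
  blow-up of $\PP^2$. In this model $D|_S$ has degree $2d-m_1$ and
  multiplicities $d-m_1,d-m_1,m_2,\dots,m_r$. If $m_2+m_3>d$, one
  quadratic transformation changes the degree to $3d-m_1-m_2-m_3$ and the
  multiplicities to
  \[d-m_3\ge d-m_2\ge d-m_1\ge2d-m_1-m_2-m_3\ge m_4\ge\dots\ge m_r.\]
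  In either case we obtain a class of degree $e$, with multiplicities
  $n_1\ge\dots\ge n_s\ge0$, such that $e\ge n_1+n_2+n_3$ and
  $3e\ge\sum n_l$.

  Such a class has no $H^1$, by induction on $e$. Indeed, omit the points
  with $n_l=0$. If at most two remain, the class is nef on a toric
  surface. Otherwise its restriction to $C$ is non-trivial of degree
  $\ge0$, so it has no $H^1$ on $C$. Subtracting $C$ preserves the first
  inequality. It preserves the second if $s\ge9$, and for $s\le9$ the
  second follows from the first.

  \emph{Step 2: the map $H^1(X^A,D-S)\to H^1(X^A,D)$ is injective.} Number
  the points of $A$ by $k=1,\dots,4$. Let $R=\KK[x_{ik}]$ be the Cox ring
  of $X_A$, and let $Z\subset\Spec R$ be the complement of its universal
  torsor. Our map is a graded piece of multiplication by the equation $q$
  of $S$ on the local cohomology $H^2_Z(R)$. The components of $Z$ of
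  codimension two are given by the primes $\mathfrak p=(x_{0k},x_{0l})$
  and $\mathfrak p=(x_{0k},x_{1k})$. Let $R(\mathfrak p)$ be obtained by
  inverting the six variables outside $\mathfrak p$. As $R$ is regular,
  $H^2_Z(R)$ embeds into $\bigoplus H^2_{\mathfrak p}(R(\mathfrak p))$.

  For the first kind of prime, $q\notin\mathfrak p$, because the quadric
  does not contain the line through $p_k$ and $p_l$. So $q$ acts
  injectively on this summand. For the second kind, the summand has total
  degree at most $-2$ in $x_{0k},x_{1k}$. It does not contribute, since
  the corresponding degree of $D-S$ is $d-m_k-1\ge-1$.

  \emph{Step 3.} By Steps 1 and 2, it suffices to prove $(*)$ for $D-S$,
  which has degree $d-2$ and multiplicities $m_l-1$. If $m_1=d$, a form of
  degree $d-2$ is determined by its jet at $p_1$, and $(*)$ is clear. If
  $m_1<d$, then $D-S$ satisfies the first two hypotheses. It satisfies the
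  third if $r\ge8$, and for $r\le8$ the third follows from the second. The
  induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
  For $r\le8$, see Remark~\ref{rem:scope}. For $r\ge9$ we apply
  Proposition~\ref{prop:criterion}. Let $\gamma$ be a positive imaginary
  root. Choose $w$ such that $D=w\gamma=dH-\sum m_lE_l$ has minimal
  height. Then $D$ has non-negative product with all simple roots. Its
  coefficients $d-m_1$ and $m_r$ at the roots $E_1-E_2$ and $E_{r-1}-E_r$
  are non-negative, and $4d=\sum m_l$ since $D\in Q$. By
  Lemma~\ref{lem:helly}, condition $(*)$ holds for $D$ on $X_w$.

  Restrict a class in $H^1_0(X,\gamma)$ to a common big open subset of $X$
  and $X_w$. It is trivial on the traces of the sets $X_w^A$, which cover
  $X_w$. So it is given by a \v Cech cocycle for this cover, and the
  cocycle extends to $X_w$. By $(*)$, the extended class is zero. Hence
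  $H^1_0(X,\gamma)=0$.
\end{proof}

\begin{remark}
  Step~1 verifies the hypothesis of Proposition~\ref{prop:criterion} for
  the plane as well. We do not know whether it holds for every number of
  very general points of $\PP^n$ when $n\ge4$.
\end{remark}

\end{document}
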